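\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A triangular pairing for Chow rings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the standard monomial basis theorem, the (dragon) Hall--Rado formula, and integral Poincar\'e duality for Chow rings and augmented Chow rings of matroids. One argument covers both rings, and it does not involve minors of the matroid. It rests on a closed formula which attaches a product of linear forms to each standard monomial, in such a way that the pairing matrix is unitriangular.
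\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a matroid of rank $r \ge 1$. We work with its lattice of flats $\mathcal{L}_{\M}$, a finite lattice with least element $\emptyset$ and greatest element $E$, and we need only the three properties which characterize it. Each flat is a join of atoms. There is a rank function, with $\rk(\emptyset) = 0$ and $\rk(E) = r$, which increases by $1$ along each cover. Finally, this function is submodular:
$$\rk(F \vee G) + \rk(F \wedge G) \le \rk(F) + \rk(G).$$
Let $S$ be the polynomial ring over $\Z$ with a variable $h_F$ of degree $1$ for each nonempty flat $F$. Consider the following elements of $S$, where $F$ and $G$ range over nonempty flats and $a$ ranges over atoms:
\begin{gather}
(h_F - h_{F \vee G})(h_G - h_{F \vee G}), \tag{R1}\label{R1}\\
h_a^2 \quad \text{and} \quad h_a(h_F - h_{F \vee a}), \tag{R2}\label{R2}\\
h_a. \tag{R3}\label{R3}
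\end{gather}

\begin{definition}
The \emph{Chow ring} $\underline{A}^{\bullet}(\M)$ is the quotient of $S$ by the elements \eqref{R1} and \eqref{R3}.
\end{definition}

This ring is due to Feichtner and Yuzvinsky \cite{FY}. The generators $h_F$ come from \cite{Yuz, BES}, and the presentation above is compared with the original one in \cite[Appendix A]{LLPP}. The first theorem that we reprove is the following.

\begin{theorem}[\cite{FY, AHK, BES}]\label{thm:nonaug}
The Chow ring of $\M$ has the following properties.
\begin{enumerate}
\item It is a free abelian group with basis
$$\{h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell} : \ell \ge 0, \ \emptyset = F_0 < F_1 < \dotsb < F_\ell, \ 0 < a_i < \rk(F_i) - \rk(F_{i-1}) \text{ for all } i\}.$$
\item The rule
$$\deg(h_{F_1} \dotsb h_{F_{r-1}}) = \begin{cases} 1 & \text{if } \rk(\bigvee_{i \in T} F_i) \ge |T| + 1 \text{ for all nonempty } T \subseteq [r-1], \\ 0 & \text{otherwise} \end{cases}$$
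defines an isomorphism $\deg \colon \underline{A}^{r-1}(\M) \to \Z$.
\item For each $k$, the pairing $(x, y) \mapsto \deg(xy)$ identifies $\underline{A}^k(\M)$ with $\operatorname{Hom}(\underline{A}^{r-1-k}(\M), \Z)$.
\end{enumerate}
\end{theorem}

The second theorem concerns the augmented Chow ring of Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW}, again in the presentation of \cite[Appendix A]{LLPP}.

\begin{definition}
The \emph{augmented Chow ring} $A^{\bullet}(\M)$ is the quotient of $S$ by the elements \eqref{R1} and \eqref{R2}.
\end{definition}

\begin{theorem}[\cite{BHMPW, EL, Lar}]\label{thm:aug}
The augmented Chow ring of $\M$ has the following properties.
\begin{enumerate}
\item It is a free abelian group with basis
\begin{multline*}
\{h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell} : \ell \ge 0, \ \emptyset < F_1 < \dotsb < F_\ell, \ 0 < a_1 \le \rk(F_1), \\ 0 < a_i < \rk(F_i) - \rk(F_{i-1}) \text{ for } i \ge 2\}.
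\end{multline*}
\item The rule
$$\deg(h_{F_1} \dotsb h_{F_{r}}) = \begin{cases} 1 & \text{if } \rk(\bigvee_{i \in T} F_i) \ge |T| \text{ for all } T \subseteq [r], \\ 0 & \text{otherwise} \end{cases}$$
defines an isomorphism $\deg \colon A^{r}(\M) \to \Z$.
\item For each $k$, the pairing $(x, y) \mapsto \deg(xy)$ identifies $A^k(\M)$ with $\operatorname{Hom}(A^{r-k}(\M), \Z)$.
\end{enumerate}
\end{theorem}

In rank $0$, Theorem~\ref{thm:aug} also holds, trivially. We prove the two theorems together, and no result from the literature is used in the proof. We first recall the earlier arguments.

Part (1) of each theorem is the \emph{standard monomial basis}. For the Chow ring it comes from a Gr\"obner basis computation in \cite{FY}, which was carried over to the generators $h_F$ in \cite[Corollary 3.3.3]{BES}. For the augmented Chow ring, see \cite{Lar} and the discussion there.

The formulas in part (2) are the \emph{dragon Hall--Rado formula} \cite[Theorem 5.2.4]{BES}, which extends a theorem of Postnikov \cite{Pos}, and the \emph{Hall--Rado formula} \cite[Theorem 1.3]{EL}. Their first proofs used tropical and polyhedral geometry.

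Part (3) is \emph{Poincar\'e duality}. It was established by induction on the matroid or its Bergman fan in \cite{AHK, BHMPW}. Backman, Eur, and Simpson \cite{BES}, building on Hampe \cite{Ham}, deduced it for the Chow ring from a triangularity argument, given the monomial basis and Poincar\'e duality for Boolean matroids. Dastidar and Ross \cite{DR} also start from the monomial basis, and obtain a triangular matrix by pairing each monomial with one having complementary exponents; see also \cite{PP}. Backman's recent proof of the Hodge--Riemann relations \cite{Bac} takes the monomial basis and Poincar\'e duality as inputs.

The closest work to ours, and the simplest proof of both theorems that we know of, is Larson's \cite{Lar}. We follow his plan: show that the standard monomials span, check directly that the formula for $\deg$ respects the relations, and then obtain linear independence and duality from one triangular matrix. Most of the work in \cite{Lar} goes into the last step. There a standard monomial is paired with a product of classes $x_G$, each an alternating sum over sets of atoms. Evaluating this pairing requires homomorphisms to tensor products of Chow rings of minors, their kernels, the images and annihilators of the $x_G$, and projection formulas. The dragon Hall--Rado formula is needed along the way, and is derived by a separate inclusion--exclusion argument.

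\medskip
We avoid all of these constructions by pairing with different elements. Let $m = h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$ be a standard monomial, written so that $F_\ell = E$ by allowing $a_\ell = 0$. Put $\epsilon = 1$ for the Chow ring and $\epsilon = 0$ for the augmented Chow ring. Our partner for $m$ is
\begin{equation}\label{eq:dual}
m^* = h_{F_1}^{\rk(F_1) - \epsilon - a_1} \prod_{i=2}^{\ell} h_{F_i}^{\rk(F_i) - \rk(F_{i-1}) - 1 - a_i}\,(h_{F_i} - h_{F_{i-1}}).
\end{equation}
The exponents are complementary to those of $m$, as in \cite{DR}. The new feature is the factors $h_{F_i} - h_{F_{i-1}}$. With them, the triangularity of the pairing can be read off from the Hall--Rado inequalities, by way of one observation (Lemma~\ref{lem:strip}). We also shorten the verification that $\deg$ is well defined, so that a single subadditivity statement gives both degree formulas.

\subsection*{Notation}
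Fix $\epsilon \in \{0, 1\}$ as above, let $A^{\bullet}$ be the corresponding ring, and set $d = r - \epsilon$. The elements \eqref{R1} and \eqref{R2} vanish in $A^{\bullet}$ for either value of $\epsilon$. Monomials are elements of $S$. A monomial $h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$ with positive exponents is \emph{standard} if $F_1 < \dotsb < F_\ell$ and
\begin{equation}\label{eq:standard}
a_1 \le \rk(F_1) - \epsilon, \qquad a_i < \rk(F_i) - \rk(F_{i-1}) \text{ for } i \ge 2.
\end{equation}
This includes the monomial $1$.

Choose a total order $\prec$ on the flats such that $G < F$ implies $G \prec F$. We order the monomials of each degree lexicographically: $m \prec m'$ if, at the $\prec$-last flat where their exponents differ, $m'$ has the larger exponent.

\section{Proof of Theorem~\ref{thm:nonaug} and Theorem~\ref{thm:aug}}

\subsection{Straightening}

The rewriting rules in this subsection are those of \cite[Section 2.1]{Lar}. The order $\prec$ shows that they terminate.

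\begin{proposition}\label{prop:span}
The standard monomials span $A^{\bullet}$ over $\Z$.
\end{proposition}

We need two families of relations, which also appear in \cite[Section 2]{PP} for the Chow ring.

\begin{lemma}\label{lem:relations}
If $G \le F$ are nonempty flats, then, in $A^{\bullet}$,
$$h_F^{\rk(F) - \rk(G)}(h_F - h_G) = 0 \quad \text{and} \quad h_F^{\rk(F) - \epsilon + 1} = 0.$$
\end{lemma}

\begin{proof}
We prove the first identity by induction on $c = \rk(F) - \rk(G)$, the case $c = 0$ being trivial. For $c > 0$, pick a flat $H \ge G$ covered by $F$, and an atom $a \le F$ with $a \not\le H$. Then $F = H \vee a$, so
$$h_F(h_F - h_H) = (h_H - h_F)(h_a - h_F) - h_a(h_H - h_F) = 0.$$
Hence, in a multiple of $h_F$, any further occurrence of $h_F$ may be replaced by $h_H$. This gives $h_F^{c}(h_F - h_G) = h_F \cdot h_H^{c-1}(h_H - h_G) = 0$.

Now take $G$ to be an atom $a \le F$. We get $h_F^{\rk(F)} = h_F^{\rk(F) - 1}h_a$, which is $0$ if $\epsilon = 1$. Using this equation twice gives $h_F^{\rk(F) + 1} = h_F^{\rk(F) - 1}h_a^2 = 0$, which is the claim for $\epsilon = 0$.
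\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
By \eqref{R1} and Lemma~\ref{lem:relations}, the following equations hold in $A^{\bullet}$:
\begin{align*}
h_F h_G &= h_F h_{F \vee G} + h_G h_{F \vee G} - h_{F \vee G}^2 && \text{for $F, G$ incomparable},\\
h_G h_F^{\rk(F) - \rk(G)} &= h_F^{\rk(F) - \rk(G) + 1} && \text{for $G < F$},\\
h_F^{\rk(F) - \epsilon + 1} &= 0.
\end{align*}
A monomial which is not standard is divisible by one of the left-hand sides. Each term on the right is obtained from the left by replacing some flats with larger ones. So a nonstandard monomial is equal in $A^{\bullet}$ to an integer combination of $\prec$-larger monomials of the same degree. As there are finitely many monomials of each degree, the result follows.
\end{proof}

\subsection{The degree map}

Given nonempty flats $F_1, \dotsc, F_n$, not necessarily distinct, write $F_T = \bigvee_{i \in T} F_i$ for $T \subseteq [n]$. Define a linear map $\chi \colon S \to \Z$, in all degrees, by
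$$\chi(h_{F_1} \dotsb h_{F_n}) = \begin{cases} 1 & \text{if } \rk(F_T) \ge |T| + \epsilon \text{ for all nonempty } T \subseteq [n], \\ 0 & \text{otherwise}. \end{cases}$$
In degree $d$, this is the rule in part (2) of the theorems. The same formula computes Euler characteristics in the $K$-rings of $\M$ \cite[Section 7]{LLPP}. If $\chi$ vanishes on a monomial, then it vanishes on all multiples of that monomial.

\begin{proposition}\label{prop:descends}
The map $\chi$ vanishes on the ideal defining $A^{\bullet}$.
\end{proposition}

\begin{proof}
Let $m = h_{F_1} \dotsb h_{F_n}$. We show that $\chi$ kills the product of $m$ with each defining relation. We may assume that $\chi(m) = 1$. For a nonempty flat $X$, set
$$s(X) = \min_{T \subseteq [n]} \big(\rk(X \vee F_T) - |T|\big).$$
(This is the rank function of an iterated principal truncation of $\M$, as considered in \cite{BES}.) Directly from the definition of $\chi$,
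\begin{equation}\label{eq:slack}
\begin{aligned}
\chi(m h_X) = 1 &\iff s(X) > \epsilon,\\
\chi(m h_X h_Y) = 1 &\iff s(X) > \epsilon, \ s(Y) > \epsilon, \text{ and } s(X \vee Y) \ge 2 + \epsilon.
\end{aligned}
\end{equation}
Taking $T = \emptyset$ shows that $s(a) \le 1$ for each atom $a$. Also, $s$ is subadditive. Indeed, if $T$ and $U$ attain the minima for $X$ and $Y$, then submodularity gives
$$s(X) + s(Y) \ge \big(\rk(X \vee Y \vee F_{T \cup U}) - |T \cup U|\big) + \big(\rk(F_{T \cap U}) - |T \cap U|\big) \ge s(X \vee Y),$$
where the second bracket is nonnegative because $\chi(m) = 1$.

Consider \eqref{R1}, and put $J = F \vee G$. If $s(J) < 2 + \epsilon$, then $\chi$ vanishes on all four terms of $m(h_F - h_J)(h_G - h_J)$. Otherwise $s(F) + s(G) \ge 2 + \epsilon > 2\epsilon$, so by symmetry we may assume that $s(F) > \epsilon$. Then \eqref{eq:slack} gives $\chi(m h_F h_Y) = \chi(m h_J h_Y)$ for both $Y = G$ and $Y = J$, and the four terms cancel.

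If $\epsilon = 1$, it remains to consider \eqref{R3}, and $\chi(m h_a) = 0$ because $s(a) \le 1$.

If $\epsilon = 0$, it remains to consider \eqref{R2}. We have $\chi(m h_a^2) = 0$ because $s(a) < 2$. By \eqref{eq:slack}, the conditions for $\chi(m h_a h_F) = 1$ are those for $\chi(m h_a h_{F \vee a}) = 1$ together with $s(F) > 0$. This extra condition follows from $s(F \vee a) \ge 2$, as $s(F) \ge s(F \vee a) - s(a)$. So the two values agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonaug}(2) and Theorem~\ref{thm:aug}(2)]
By Proposition~\ref{prop:descends}, $\chi$ induces a map $\deg \colon A^d \to \Z$, and $\deg(h_E^d) = 1$. Adding the inequalities \eqref{eq:standard}, we see that a standard monomial with $\ell \ge 1$ has degree at most $\rk(F_\ell) - \epsilon - (\ell - 1)$. So there are no standard monomials of degree greater than $d$, and $h_E^d$ is the only one of degree $d$. By Proposition~\ref{prop:span}, $A^k = 0$ for $k > d$, and $h_E^d$ spans $A^d$. Hence $\deg$ is an isomorphism.
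\end{proof}

\subsection{The triangular pairing}

In this subsection we compute in the polynomial ring $S$. For $f \in S$ and a flat $G$, let $f|_G$ be the result of setting $h_K = 0$ for all $K \not\le G$.

\begin{lemma}\label{lem:strip}
Let $G < F$ be nonempty flats, and let $f \in S$ be homogeneous of degree $\rk(G) - \epsilon$. Then
$$\chi\big(f \cdot h_F^{\rk(F) - \rk(G) - 1}(h_F - h_G)\big) = \chi(f|_G).$$
\end{lemma}

\begin{proof}
We may assume that $f = h_{K_1} \dotsb h_{K_n}$, with $n = \rk(G) - \epsilon$. Both terms on the left have degree $\rk(F) - \epsilon$. In a monomial of this degree, every inequality in the definition of $\chi$ which involves a factor $h_F$ holds automatically, so such factors can be deleted without changing $\chi$. The left-hand side is therefore $\chi(f) - \chi(f h_G)$.

If $\chi(f) = 0$, both sides vanish. Suppose that $\chi(f) = 1$. An inequality for $f h_G$ which involves the new factor $h_G$ and has at most $n$ factors in all holds, as $\rk(G) = n + \epsilon$. The only one left to check is
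$$\rk(G \vee K_1 \vee \dotsb \vee K_n) \ge n + 1 + \epsilon = \rk(G) + 1,$$
and it fails exactly when every $K_i \le G$. So $\chi(f) - \chi(f h_G)$ is $1$ if $f|_G = f$, and it is $0$ if $f|_G = 0$.
\end{proof}

Let $m = h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$ be a standard monomial. By appending $h_E^0$ if necessary, we arrange that $F_\ell = E$; the inequalities \eqref{eq:standard} still hold. Set
$$w_1 = h_{F_1}^{\rk(F_1) - \epsilon}, \qquad w_i = h_{F_i}^{\rk(F_i) - \rk(F_{i-1}) - 1}(h_{F_i} - h_{F_{i-1}}) \text{ for } 2 \le i \le \ell.$$
The inequalities \eqref{eq:standard} say that $h_{F_i}^{a_i}$ divides $w_i$ for each $i$, and the polynomial in \eqref{eq:dual} is
$$m^* = w_1 \dotsb w_\ell / m.$$
The product $w_1 \dotsb w_i$ has degree $\rk(F_i) - \epsilon$. In particular, $m m^*$ has degree $d$.

\begin{proposition}\label{prop:triangular}
Let $m$ be a standard monomial. Then $\chi(m m^*) = 1$, and $\chi(m' m^*) = 0$ for every monomial $m' \succ m$ of the same degree as $m$.
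\end{proposition}

\begin{proof}
Let $1 \le j \le \ell$, and let $f$ be homogeneous of degree $\rk(F_j) - \epsilon$. For $j < i \le \ell$, we have $w_i|_{F_i} = w_i$, so Lemma~\ref{lem:strip} for the flats $F_{i-1} < F_i$ gives
$$\chi\big((f w_{j+1} \dotsb w_i)|_{F_i}\big) = \chi\big((f w_{j+1} \dotsb w_{i-1})|_{F_{i-1}}\big).$$
Combining these equations and using $F_\ell = E$, we obtain
\begin{equation}\label{eq:telescope}
\chi(f w_{j+1} \dotsb w_\ell) = \chi(f|_{F_j}).
\end{equation}
The case $j = 1$ and $f = w_1$ gives $\chi(m m^*) = \chi(w_1) = 1$.

Now let $m' \succ m$, and let $K$ be the $\prec$-last flat where their exponents differ. The exponent of $h_K$ is larger in $m'$. As the degrees agree, some $F_i$ has a larger exponent in $m$, and then $F_i \prec K$. Let $j$ be the largest index with $F_j \prec K$. For $i > j$ we have $F_i \succeq K$, so $m'$ is divisible by $h_K \prod_{i > j} h_{F_i}^{a_i}$. Therefore
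$$m' m^* = f w_{j+1} \dotsb w_\ell,$$
where $f$ is homogeneous of degree $\rk(F_j) - \epsilon$ and divisible by $h_K$. Since $F_j \prec K$, we have $K \not\le F_j$, so $f|_{F_j} = 0$. By \eqref{eq:telescope}, $\chi(m' m^*) = 0$.
\end{proof}

\begin{example}
Let $r = 3$ and $\epsilon = 1$. The standard monomials of degree $1$ are the $h_L$, for $L$ of rank $2$, and $h_E$. We have $h_L^* = h_E - h_L$ and $h_E^* = h_E$. Of the products of two standard monomials of degree $1$, only the squares $h_L^2$ violate the inequalities. So $h_L^*$ pairs to $1$ with $h_L$ and to $0$ with the other standard monomials, while $h_E^*$ pairs to $1$ with all of them.
\end{example}

\begin{proof}[Proof of parts (1) and (3) of Theorem~\ref{thm:nonaug} and Theorem~\ref{thm:aug}]
Let $0 \le k \le d$; the other graded pieces of $A^{\bullet}$ are zero. Consider the square matrix $(\deg(m' m^*))_{m', m}$, indexed by the standard monomials of degree $k$ in the order $\prec$. By Proposition~\ref{prop:triangular} it is unitriangular, and hence invertible over $\Z$. So the standard monomials are linearly independent in $A^k$, and by Proposition~\ref{prop:span} they are a basis. This proves (1).

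The invertibility of this matrix now says that the map
$$A^{d-k} \to \operatorname{Hom}(A^k, \Z), \qquad x \mapsto (y \mapsto \deg(xy)),$$
sends the elements $m^*$ to a basis. In particular it is surjective, so the rank of $A^{d-k}$ is at least that of $A^k$. This holds for every $k$, so the two ranks are equal. A surjection between free abelian groups of the same finite rank is an isomorphism, which proves (3).
\end{proof}

\begin{remark}
The proof also shows that the $m^*$ form a basis of $A^{\bullet}$. Formula \eqref{eq:dual} involves no choices, so this basis is permuted by the automorphisms of $\M$.
\end{remark}

\end{document}
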